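\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\mc}{\mathcal}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}

\title{Pluriclosed solitons and rotating hyperK\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every steady pluriclosed soliton on a complex surface is described, where its canonical Killing field is nonzero, by an ansatz of Gibbons-Hawking type. For solitons which also satisfy the dilaton equation of string theory, the ansatz reduces to the $SU(\infty)$ Toda equation and a Laplace equation. We classify the complete solutions with nonzero Killing field in terms of complete hyperK\"ahler orbifolds with a rotating circle action, together with an explicit toric family. No generalized K\"ahler structure, curvature bound or topological hypothesis is assumed. As an application we construct complete solitons, with any number $k\geq2$ of ends, which are not generalized K\"ahler on any open set.
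\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steady solitons are the expected long-time limits of the pluriclosed flow \cite{ST}, and their classification is a basic step in using this flow to study non-K\"ahler surfaces. A Hermitian metric $g$ on a connected complex surface $(M,I)$, with $\omega=g(I\cdot,\cdot)$, is \emph{pluriclosed} if $H=-d^c\omega$ is closed. Together with a function $f$ it is a (steady, gradient) \emph{pluriclosed soliton} if
\begin{equation}\label{f:soliton}
\Rc-\tfrac14H^2+\N^2f=0,\qquad d^*H+i_{\N f}H=0.
\end{equation}
These equations force the weighted scalar curvature
\[
\lambda=R-\tfrac1{12}|H|^2+2\Delta f-|\N f|^2
\]
to be constant (cf.\ \cite{GFS}). We call a soliton \emph{critical} if $\lambda=0$. The critical solitons are those which are unconstrained critical points of the action $\int(R-\frac1{12}|H|^2+|\N f|^2)e^{-f}dV$, that is, which solve the string equations including the equation for the dilaton. They are also the only solitons which can appear on blowing up a sequence of solitons with bounded $\lambda$.

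The compact case is now understood. Streets \cite{St} constructed solitons on Hopf surfaces, Streets and Ustinovskiy \cite{SU1} showed that they are generalized K\"ahler (GK), and Zhang and Zhou \cite{ZZ} proved that up to finite covers there are no other non-K\"ahler examples. In the complete case, the known non-K\"ahler classification results assume a GK structure. Streets and Ustinovskiy \cite{SU} found a Gibbons-Hawking ansatz for GK surfaces, and used it to classify the complete GK solitons with nonzero Poisson tensor, at most one-dimensional isometry group, Ricci curvature bounded below and finite topological type. All of their solitons are critical (Proposition \ref{p:GK}). Toric GK solitons were studied by Apostolov, Barbaro, Streets and Ustinovskiy \cite{ABSU}. A general solution of pluriclosed flow carries no second complex structure, however, and one would like to know all solitons.

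In this work we remove the GK hypothesis. The starting point is the observation of \cite{SU} that, with $\theta$ the Lee form, the vector fields
\[
V=\tfrac12(\theta^\#-\N f),\qquad K=IV
\]
are holomorphic on any soliton, and that $K$ is Killing. Reduction by $K$ gives the following local description. We write $z=x_1+ix_2$ and $\Delta_z=\del_{x_1}^2+\del_{x_2}^2$.

\begin{thm}[Gibbons-Hawking ansatz for pluriclosed solitons]\label{t:ansatz}
Fix $\lambda\in\R$. Let $w$, $h>0$ and $W>0$ be functions on a domain in $\C_z\times\R_y$, let $*$ be the Hodge star of
\[
\gamma=dy^2+e^w|dz|^2,
\]
and let $\eta$ be a connection form on a principal $\R$- or $S^1$-bundle over this domain. Suppose that
\begin{equation}\label{f:system}
\begin{aligned}
w_y&=2h-\tfrac\lambda2W,&\qquad \Delta_zw+(e^w)_{yy}&=-2\lambda hWe^w,\\
d\eta&=*\left(dW-\tfrac\lambda2W^2dy\right),& d*(dh+2h^2dy)&=0.
\end{aligned}
\end{equation}
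Let $I$ be the almost complex structure for which $dz$ and $Wdy+i\eta$ have type $(1,0)$, and set
\begin{equation}\label{f:ansatz}
g=h\left(W\gamma+W^{-1}\eta^2\right),\qquad f=\log h.
\end{equation}
Then $(g,I,f)$ is a pluriclosed soliton with weighted scalar curvature $\lambda$, and $K$ is the vertical field with $\eta(K)=1$. Conversely, every pluriclosed soliton on a complex surface has this form near any point where $K\neq0$.
\end{thm}

For critical solitons the system decouples into
\begin{equation}\label{f:critical}
\Delta_zw+(e^w)_{yy}=0,\qquad h=\tfrac12w_y,\qquad d\eta=*dW.
\end{equation}
The first equation is the $SU(\infty)$ Toda equation. By Boyer and Finley \cite{BF} it describes hyperK\"ahler four-manifolds $(X,g_X,\omega_1,\Omega)$ with a \emph{rotating} Killing field $\xi$, meaning that
\[
\mc L_\xi\omega_1=0,\qquad \mc L_\xi\Omega=i\Omega.
\]
Here $h=|\xi|^{-2}$, $dy=-i_\xi\omega_1$, and $h\gamma$ is the quotient metric. The last equation of \eqref{f:critical} is locally solvable for $\eta$ exactly when $W$ is an invariant harmonic function on $X$. Our main results show that this local correspondence governs the complete solutions.

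\begin{defn}\label{d:data}
\emph{Admissible data} consist of the following.
\begin{enumerate}
\item A complete connected hyperK\"ahler four-orbifold $\bar X$ with an action of $\R/2\pi\Z$, generated by a rotating field, whose fixed point set $S$ is discrete. We set $X=\bar X\setminus S$ and $N=X/S^1$.
\item A number $\ell>0$, a closed discrete set $Z$ of smooth points of $N$, and a convergent nonzero sum
\begin{equation}\label{f:W}
W=c+\sum_{s\in S}m_sG_s+\ell\sum_{q\in Z}G_q,\qquad c\geq0,\quad m_s>0.
\end{equation}
Here $G_p$ is the minimal positive Green's function of $\bar X$ with pole $p$, and for an orbit $q\in N$ we set $G_q=\int_0^{2\pi}G_{\tau\cdot p}\,d\tau$ with $p\in q$. If $S=Z=\emptyset$, no Green's function is required to exist.
\item A principal $\R/\ell\Z$-orbibundle $M_0\to N\setminus Z$ with smooth total space, and a connection $\eta$ on it with $d\eta=*dW$.
\end{enumerate}
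\end{defn}

\begin{thm}\label{t:existence}
For any admissible data, the structure \eqref{f:ansatz} on $M_0$ extends, after adding one point over each $q\in Z$, to a smooth complete critical pluriclosed soliton.
\end{thm}

The solitons of \cite{SU} all come from flat $\bar X$. Curved $\bar X$ give new examples, which show that the GK property of compact solitons fails for complete ones, even locally.

\begin{thm}\label{t:examples}
Let $\bar X$ be as in Definition \ref{d:data}(1). Suppose that $\bar X$ is smooth, simply connected and not flat, that it has a positive Green's function, and that $S$ consists of $n$ points, $1\leq n<\infty$. Then there are admissible data over $\bar X$ for which the soliton $(M,g,I,f)$ has $n+1$ ends, and no open subset of $M$ carries a complex structure $J$ making $(g,I,J)$ generalized K\"ahler.

This applies to the multi-Taub-NUT metric with $n$ collinear centers, for every $n\geq1$, and to the simply connected Atiyah-Hitchin manifold.
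\end{thm}

One more family is needed for the classification. Let $(\rho,\phi,x)$ be cylindrical coordinates on $\R^3$, let $\{a_j\}$ be a closed discrete subset of the axis, and let $r_j$ be the distance to $a_j$. Consider positive convergent sums
\begin{equation}\label{f:UW}
U=b_0+\sum_j\frac{b_j}{r_j},\qquad W=c_0+\sum_j\frac{c_j}{r_j},\qquad b_0,c_0\geq0,\quad b_j,c_j>0.
\end{equation}
For an axisymmetric harmonic function $F$, let $F^*$ denote a solution of $dF^*=\rho(F_x\,d\rho-F_\rho\,dx)$. Given a lattice $\Lambda\subset\R^2_{\sigma,t}$, define on $\{(\rho,x):\rho>0\}\times\R^2/\Lambda$
\begin{equation}\label{f:toric}
g=UW(d\rho^2+dx^2)+e^f\left(W\rho^2d\sigma^2+W^{-1}(dt-W^*d\sigma)^2\right),\qquad e^{-f}=U\rho^2+\frac{(U^*)^2}{U}.
\end{equation}
This is a special case of \eqref{f:ansatz}, with $K=\del_t$ (Example \ref{ex:GH}). The vector
\begin{equation}\label{f:rod}
v=2\pi U^*(\del_\sigma+W^*\del_t)
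\end{equation}
is constant on each component of the axis minus $\{a_j\}$. If each of these vectors is a primitive element of $\Lambda$, the completion of \eqref{f:toric} is a smooth critical soliton (Lemma \ref{l:toric}), which we call \emph{toric}.

\begin{thm}\label{t:classification}
Let $(M^4,g,I,f)$ be a complete, simply connected, critical pluriclosed soliton. Then exactly one of the following holds.
\begin{enumerate}
\item $K\equiv0$, the metric $e^{-f}g$ is Ricci-flat K\"ahler, and $e^f$ is harmonic for this metric.
\item $K$ generates a circle action, and the soliton is given by Theorem \ref{t:existence} for admissible data which are unique up to isomorphism.
\item $K$ generates a free proper $\R$-action, and the soliton is a $\Z$-cover of one given by Theorem \ref{t:existence} with $Z=\emptyset$.
\item The flow of $K$ is dense in a two-torus of isometries, and the soliton is toric.
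\end{enumerate}
The descriptions in (1), (2) and (3) do not require $M$ to be simply connected.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Case (1) is the classical five-brane ansatz of Callan, Harvey and Strominger \cite{CHS}, which we do not study further. The metric \eqref{f:ansatz} is the T-dual along $\xi$ of the five-brane metric $Wg_X$, although our proofs do not use this. Local T-duals of hyperK\"ahler metrics along rotating fields, and their relation to the Toda equation, are known in physics \cite{BaSf,Sak}. Cusenza \cite{Cus} recently studied T-duality along $K$, and showed that for critical solitons on torus bundles over two-dimensional Ricci-Yang-Mills solitons the dual is conformally balanced.
\item Theorem \ref{t:classification} reduces the problem to hyperK\"ahler geometry and linear data, but it does not list the orbifolds $\bar X$. If $\bar X$ is smooth with square integrable curvature and $S\cup Z\neq\emptyset$, then its volume growth is more than quadratic. By \cite{SZ} it is then flat, ALE or ALF, and the latter spaces are classified in \cite{Kr,Min,CC}.
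\item When $\lambda\neq0$ the system \eqref{f:system} is coupled, and includes all steady K\"ahler-Ricci solitons with $\lambda\ne0$. We prove no global result in that case.
\end{enumerate}
\end{rmk}

Let us describe the proofs. After recalling background in \S\ref{s:background}, we prove Theorem \ref{t:ansatz} in \S\ref{s:local}. There we also show that the Toda solution extends smoothly across the zeros of $K$, and we find the obstructions to a second complex structure.

The main difficulty is treated in \S\ref{s:completion}. Completeness of $g$ says that $Wg_X$ is complete, whereas $g_X$ is in general incomplete, and nothing is known a priori about its curvature or its metric boundary. The analogous step is carried out by Bielawski \cite{Bie} for a flat background, using \cite{SY}, and in \cite{SU} for an explicit background under a Ricci lower bound. Here the background is unknown. We observe that the complete metrics $(1+\epsilon W)g_X$ have nonnegative Bakry-\'Emery Ricci curvature. Letting $\epsilon\to0$, we show that the completion $\bar X$ is a noncollapsed $\RCD(0,4)$ space and that $\bar X\setminus X$ has Hausdorff dimension zero. This gives no uniform control on the size of $\bar X\setminus X$ at small scales, so the removable singularity theorem of Antonelli and Sz\'ekelyhidi \cite{AS}, which assumes a bound on Assouad codimension, does not apply. Instead we use the circle action and the Poincar\'e-Hopf theorem to prove that $\bar X$ is an orbifold. In \S\ref{s:construction} we deduce Theorems \ref{t:existence}, \ref{t:examples} and \ref{t:classification}.

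\section{Background}\label{s:background}

In this section we fix conventions for pluriclosed solitons, give a global form of the Boyer-Finley correspondence, and list the results on noncollapsed spaces which we use.

\subsection{Pluriclosed solitons}

On one-forms we set $I\alpha=-\alpha\circ I$, so that $d^c=Id$ on functions. The Lee form is defined by $d\omega=\theta\wedge\omega$. On a surface $H=-*_g\theta$, so $g$ is pluriclosed if and only if $d^*\theta=0$, and \eqref{f:soliton} becomes
\begin{equation}\label{f:soliton4}
\Rc+\N^2f=\tfrac12\left(|\theta|^2g-\theta\otimes\theta\right),\qquad d(e^{-f}\theta)=0.
\end{equation}
Taking the trace gives
\begin{equation}\label{f:lambda}
\lambda=\Delta f-|\N f|^2+|\theta|^2.
\end{equation}
The Ricci forms of the Bismut and Chern connections are related by $\rho_B=\rho_C+dI\theta$. In particular $\rho_B$ is conformally invariant. We write $g_E=e^{-f}g$, and denote its fundamental form by $\omega_E$.

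\begin{prop}[{\cite[Proposition 4.1]{SU}}]\label{p:SU}
A pluriclosed metric $g$ and a function $f$ solve \eqref{f:soliton} if and only if $\mc L_VI=0$, $\mc L_Kg=0$ and $\mc L_V\omega=\rho_B^{1,1}$.
\end{prop}

\begin{lemma}\label{l:basic}
On a soliton the one-form $g_E(V,\cdot)$ is closed and $Kf=0$. If $K\equiv0$, then $\lambda=0$, the metric $g_E$ is Ricci-flat K\"ahler, and $\Delta_{g_E}e^f=0$.
\end{lemma}

\begin{proof}
The form $2g_E(V,\cdot)=e^{-f}\theta+de^{-f}$ is closed by \eqref{f:soliton4}. The field $K$ preserves $\theta$ and commutes with $V$, so it preserves $df$. Hence $Kf$ is a constant $k$, and $\theta(K)=k$ because $K\perp V$. Now
\[
0=\mc L_K\theta=i_K(df\wedge\theta)=k(\theta-df),
\]
so $k=0$ or $K\equiv0$, and in either case $Kf=0$.

If $K\equiv0$ then $\theta=df$, so $g_E$ is K\"ahler. Its Ricci form is $\rho_B=\rho_B^{1,1}=0$. The equation $d^*\theta=0$ reads $\Delta_gf=0$, or equivalently $\Delta_{g_E}e^f=0$, and \eqref{f:lambda} gives $\lambda=0$.
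\end{proof}

\subsection{Rotating Killing fields}

Orient $\C\times\R$ by $dA\wedge dy$, where $dA=dx_1\wedge dx_2$. For a function $F$ write $d_zF=F_{x_1}dx_1+F_{x_2}dx_2$ and $Id_zF=F_{x_1}dx_2-F_{x_2}dx_1$. For $\gamma=dy^2+e^w|dz|^2$ we have
\begin{equation}\label{f:star}
*dy=e^wdA,\qquad *d_zF=Id_zF\wedge dy,\qquad dId_zF=\Delta_zF\,dA-Id_zF_y\wedge dy.
\end{equation}

A \emph{Toda structure} on an oriented three-orbifold $N$ consists of a metric $\gamma$ and a closed one-form, written $dy$, such that in suitable oriented orbifold charts $\gamma=dy^2+e^w|dz|^2$, where $w$ solves the Toda equation and $h=\frac12w_y$ is positive. The function $h=\frac12\Delta_\gamma y$ is globally defined, and $z$ is unique up to a holomorphic change of variable.

\begin{prop}[cf.\ \cite{BF}]\label{p:BF}
Given a Toda structure, let $X\to N$ be the circle orbibundle of covectors $\vartheta=e^{w/2+i\tau}dz$, and set $\hat\eta=d\tau-\frac12Id_zw$. Then $X$ is a manifold, and
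\[
g_X=h\gamma+h^{-1}\hat\eta^2,\qquad\omega_1=dy\wedge\hat\eta+h*dy,\qquad\Omega=-d\vartheta=\vartheta\wedge(h\,dy+i\hat\eta)
\]
is a hyperK\"ahler structure with rotating field $\xi=\del_\tau$. Every hyperK\"ahler four-manifold with a rotating $\R/2\pi\Z$-action without fixed points arises from a unique Toda structure on its orbit space.
\end{prop}

\begin{proof}
The local groups of $N$ act faithfully by rotations of $\ker dy$, hence freely on the fibers, so $X$ is a manifold. The form $\hat\eta$ is unchanged by a holomorphic change of $z$. By \eqref{f:star} the Toda equation is equivalent to
\begin{equation}\label{f:etahat}
d\hat\eta=*(dh+2h^2dy),
\end{equation}
and also to $d\omega_1=0$. Since $\Omega$ is closed and $\Omega\wedge\bar\Omega=2\omega_1^2$, the structure is hyperK\"ahler.

Conversely, near a point where $\xi\neq0$ choose holomorphic coordinates $(z,s+i\tau)$ with $\xi=\del_\tau$ and $\Omega=dz\wedge de^{s+i\tau}$. The quotient metric has the form $h(dy^2+e^w|dz|^2)$, and $\Omega\wedge\bar\Omega=2\omega_1^2$ gives $w=2s$. As $\del_sy=h^{-1}$, we get $w_y=2h$ and the formulas above. The form $\vartheta=i\,\Omega(\xi,\cdot)$ identifies the manifold equivariantly with the bundle of covectors.
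\end{proof}

We record some consequences. We have $dV_X=h\,dV_\gamma\,d\tau$, and $\Delta_X=h^{-1}\Delta_\gamma$ on invariant functions. Hence $-\Delta_\gamma G_q=\delta_q$ in Definition \ref{d:data}. Setting $\hat y=h^{-1}-y$, we obtain from \eqref{f:etahat}
\begin{equation}\label{f:dxi}
d\xi^\flat=\omega_1+\psi,\qquad\psi=d\hat y\wedge\hat\eta-h*d\hat y.
\end{equation}
The form $\psi$ is closed and anti-self-dual, and $|\psi|=|d\hat y|_\gamma\,|\omega_1|$.

\begin{ex}\label{ex:GH}
Let $U>0$ be an axisymmetric harmonic function on a domain in $\R^3$, and set $\eta_U=d\sigma+U^*d\phi$. The Gibbons-Hawking structure \cite{GH}
\[
g_X=Ug_{\R^3}+U^{-1}\eta_U^2,\qquad\omega_1=dx\wedge\eta_U+U\rho\,d\rho\wedge d\phi,\qquad\Omega=d(\rho e^{i\phi})\wedge(Udx+i\eta_U)
\]
has the rotating field $\xi=\del_\phi$. Its Toda structure is
\[
h^{-1}=U\rho^2+\frac{(U^*)^2}U,\qquad dy=U^*dx+U\rho\,d\rho,\qquad\gamma=\frac Uh(d\rho^2+dx^2)+\rho^2d\sigma^2,
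\]
oriented by $d\rho\wedge dx\wedge d\sigma$. If $W$ is a second axisymmetric harmonic function, then $*dW=-dW^*\wedge d\sigma$. We may therefore take $\eta=dt-W^*d\sigma$, and \eqref{f:ansatz} becomes \eqref{f:toric}.
\end{ex}

\subsection{Noncollapsed spaces}

A \emph{noncollapsed space} will mean an $\RCD(0,n)$ space whose measure is the Hausdorff measure $\mc H^n$. A point is \emph{regular} if its tangent cone is $\R^n$. We use the following facts.

\begin{enumerate}
\item[(R1)] \cite{DG} The Bishop-Gromov inequality holds. A pointed sequence of noncollapsed spaces whose unit balls have volume bounded below subconverges to a noncollapsed space, and volumes converge. Tangent cones are metric cones. If the volume of $B(p,r)$ is almost Euclidean, then $B(p,r/2)$ is Gromov-Hausdorff close to a Euclidean ball.
\item[(R2)] \cite{BNS} If the points with a half-space as tangent cone form an $\mc H^{n-1}$-null set, then there are no such points. The absence of such points is preserved under noncollapsed limits.
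\item[(R3)] \cite{And} On a smooth, relatively compact, Ricci-flat ball $B(p,r)$ of almost Euclidean volume, $|\Rm|\leq Cr^{-2}$ on $B(p,r/2)$. Sequences of such half balls, rescaled to unit size, subconverge smoothly.
\item[(R4)] Let $n=4$. If a punctured neighborhood of $p$ is a smooth Ricci-flat manifold with $|\Rm|\leq Cd(p,\cdot)^{-2}$, then the metric is a smooth orbifold metric at $p$. The point is smooth if its volume density exceeds $\frac12$.
\end{enumerate}

To see (R4), note that the convergence to any tangent cone at $p$ is smooth away from the vertex, so these cones are flat. Small annuli about $p$ are thus smoothly close to annuli in some $\R^4/\Gamma$, and the Chern-Gauss-Bonnet formula bounds $\int|\Rm|^2$ near $p$. Then \cite[Theorem 5.1]{BKN} applies.

\section{The local structure of pluriclosed solitons}\label{s:local}

In this section we derive the ansatz, in the spirit of LeBrun's description \cite{LeB} of K\"ahler surfaces with a circle action. We then analyze the zeros of $K$ on a critical soliton, and find necessary conditions for a soliton to be GK.

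\subsection{The ansatz}

\begin{proof}[Proof of Theorem \ref{t:ansatz}]
Consider a soliton near a point where $V\neq0$. Let $z$ be a holomorphic function with $Vz=0$ and $dz\neq0$. Using Lemma \ref{l:basic}, set
\[
dy=g_E(V,\cdot),\qquad W=g_E(V,V)^{-1},\qquad\eta=WIdy,\qquad h=e^f.
\]
These are all $K$-invariant, and $(z,y)$ are coordinates on the local orbit space. The orthogonal complement of $V$ and $K$ is a complex line on which $dz$ is an isomorphism. Hence for some function $w$,
\begin{equation}\label{f:gE}
g_E=W\gamma+W^{-1}\eta^2,\qquad\omega_E=dy\wedge\eta+We^wdA,
\end{equation}
and the Lee form of $g_E$ is $\theta-df=2h\,dy$.

It remains to decide when a structure of the form \eqref{f:ansatz} is a soliton for which $g_E$ has Lee form $2h\,dy$. Define a function $\kappa$ and a one-form $\alpha$ by
\[
w_y=2h+\kappa W,\qquad\alpha=dh+2h^2dy.
\]

\smallskip\noindent\textbf{Step 1} (The Hermitian structure). Write $d\eta=\beta\wedge dy+b\,dA$, where $\beta$ is a combination of $dx_1$ and $dx_2$. The structure $I$ is integrable if and only if $(d_zW+i\beta)\wedge dz=0$, that is, $\beta=Id_zW$. The equation $d\omega_E=2h\,dy\wedge\omega_E$ reads $(We^w)_y-b=2hWe^w$. By \eqref{f:star}, these two conditions together are equivalent to
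\begin{equation}\label{f:deta}
d\eta=*(dW+\kappa W^2dy).
\end{equation}
Assume \eqref{f:deta}. Then $V$ is the $g_E$-gradient of $y$ and $K$ is the vertical field, so the first two conditions of Proposition \ref{p:SU} hold. Moreover $h\theta=\alpha$, so $*_g\theta=\pm(*\alpha)\wedge\eta$, and $g$ is pluriclosed if and only if $d*\alpha=0$.

\smallskip\noindent\textbf{Step 2} (The Bismut-Ricci form). The $(2,0)$-form $dz\wedge(Wdy+i\eta)$ is closed, and its squared $g_E$-norm is a constant multiple of $e^{-w}$. Since $\rho_B$ is conformally invariant,
\[
\rho_B=-\tfrac12dIdw+d(2hW^{-1}\eta)=d(hW^{-1}\eta)-\tfrac12d(\kappa\eta)-\tfrac12dId_zw.
\]
On the other hand $i_V\omega=hW^{-1}\eta$, and
\[
i_Vd\omega=i_V(\alpha\wedge\omega_E)=(h_y+2h^2)e^wdA-W^{-1}d_zh\wedge\eta.
\]
Applying $I$ to both factors of $Id_zh\wedge dy$ gives $-W^{-1}d_zh\wedge\eta$. Thus $i_Vd\omega$ and $*\alpha$ have the same $(1,1)$-part, and
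\[
2\left(\mc L_V\omega-\rho_B^{1,1}\right)=\Xi^{1,1},\qquad\Xi:=d(\kappa\eta)+dId_zw+2*\alpha.
\]
Using \eqref{f:star} and \eqref{f:deta} we find
\begin{align*}
\Xi={}&\kappa_y\,dy\wedge\eta+\left(d_z\kappa\wedge\eta-WId_z\kappa\wedge dy\right)\\
&+\left(\Delta_zw+e^w(\kappa W_y+\kappa^2W^2+2h_y+4h^2)\right)dA.
\end{align*}
Each of these three terms has type $(1,1)$. Hence the last condition of Proposition \ref{p:SU} holds if and only if $\Xi=0$, that is, if and only if $\kappa$ is constant and
\[
\Delta_zw+(e^w)_{yy}=4\kappa hWe^w.
\]

\smallskip\noindent\textbf{Step 3} (The constant). On invariant functions $\Delta_g-\N_{\N f}=(hW)^{-1}\Delta_\gamma$. The equation $d*\alpha=0$ says that $\Delta_\gamma h=-4hh_y-2h^2w_y$. Therefore \eqref{f:lambda} gives
\[
hW\lambda=\Delta_\gamma\log h+h^{-2}|\alpha|_\gamma^2=-2h(w_y-2h)=-2\kappa hW.
\]
So $\kappa=-\lambda/2$, and the conditions found above are exactly \eqref{f:system}.
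\end{proof}

When $\lambda=0$, the equation $d*\alpha=0$ is the $y$-derivative of the Toda equation, so \eqref{f:system} reduces to \eqref{f:critical}. For any $\lambda$, the equation $\Xi=0$ gives
\begin{equation}\label{f:rhoB}
\rho_B=d(hW^{-1}\eta)+*\alpha.
\end{equation}

\subsection{Zeros of the Killing field}

On a critical soliton, \eqref{f:soliton4}, \eqref{f:lambda} and the identity $\Delta_\gamma y=2h$ become
\begin{equation}\label{f:Einstein}
\Rc_{g_E}=\tfrac12(df\otimes df-\theta\otimes\theta),\qquad\Delta_{g_E}f=-|\theta|^2_{g_E},\qquad\Delta_{g_E}y=2e^f|dy|_{g_E}^2,
\end{equation}
where $\theta=df+2e^fdy$. These equations extend to the zeros of $K$ by continuity.

\begin{prop}\label{p:zeros}
Suppose that $K\not\equiv0$ on a complete critical soliton, and that $K(p)=0$. Then $K$ generates a circle action, of period $\ell$ say, which is free on a punctured neighborhood of $p$. The Toda structure on the orbit space extends smoothly across the image $q$ of $p$, and $-\Delta_\gamma W=\ell\delta_q$ near $q$.
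\end{prop}

\begin{proof}
The derivative of $V$ at $p$ is the $g_E$-Hessian of $y$. It is symmetric, complex linear and nonzero, and it is trace-free by \eqref{f:Einstein}. Its eigenvalues are therefore $\pm m$ for some $m>0$. An isometry fixing $p$ is determined by its derivative there, so the flow of $K$ has period $\ell=2\pi/m$. By Bochner's linearization theorem there are holomorphic coordinates $\mathbf z=(z_1,z_2)$, orthonormal for $g_E$ at $p$, in which this flow is $(e^{imt}z_1,e^{-imt}z_2)$.

We take $z=z_1z_2$, and normalize $y$ so that
\[
y=\tfrac m2(|z_1|^2-|z_2|^2)+O(|\mathbf z|^3).
\]
The quadratic part of $(z,y)$ is the Hopf map, which identifies $\C^2/S^1$ with $\R^3$. Under this identification $(z,y)$ is a $C^1$ map whose derivative at the origin is the identity. So $(z,y)$ is a chart for the orbit space at $q$, which is smooth away from $q$.

Contracting with $V$ shows that $dz\wedge(Wdy+i\eta)=-m^{-1}dz_1\wedge dz_2$, and so $w$ is bounded near $q$. Thus $w$ is a bounded solution, on a punctured ball in $\R^3$, of the uniformly elliptic equation
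\[
\Delta_zw+(e^ww_y)_y=0.
\]
A point has zero capacity, so $w$ is a weak solution on the whole ball. It is smooth by the De Giorgi and Schauder estimates, and $w_y(q)=2e^{f(p)}>0$. Finally, the integral of $*dW=d\eta$ over a small sphere is $\pm\ell$, since the bundle is the Hopf fibration. As $W>0$, B\^ocher's theorem gives $-\Delta_\gamma W=\ell\delta_q$.
\end{proof}

The converse is proved along the lines of \cite{LeB} and \cite[\S3.2]{SU}.

\begin{prop}\label{p:filling}
Let $q$ be a smooth point of a Toda structure, and suppose that $-\Delta_\gamma W=\ell\delta_q$ near $q$. Then the soliton \eqref{f:ansatz} on the $\R/\ell\Z$-bundle with curvature $*dW$ over a punctured ball about $q$ extends smoothly after adding one point.
\end{prop}

\begin{proof}
All error terms below satisfy the corresponding scale-invariant derivative estimates. In normal coordinates $\gamma=\gamma_0+O(r^2)$ with $\gamma_0$ Euclidean, and hence $W=W_0+O(1)$ with $W_0=\ell/4\pi r$. The closed form $*dW-*_0dW_0$ is $O(r^{-1})$, so radial integration gives a primitive which is $O(1)$. After a gauge transformation $\eta=\eta_0+O(1)$, where $\eta_0$ is the standard connection on the Hopf fibration.

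The metric $W_0\gamma_0+W_0^{-1}\eta_0^2$ is the Euclidean metric on $\C^2\setminus\{0\}$, with $|\mathbf z|^2=\ell r/\pi$. It differs from $g_E$ by $O(|\mathbf z|^2)$, so $g_E$ has a $C^{1,1}$ extension. The functions $f$ and $y$ are pulled back from smooth functions by the Hopf map, so they extend smoothly. In harmonic coordinates \eqref{f:Einstein} is an elliptic system for $(g_E,f,y)$, and bootstrapping shows that all three are smooth. Then $H=-*_g\theta$ and the Bismut connection are smooth, and the parallel tensor $I$ extends smoothly.
\end{proof}

\subsection{Compatible generalized K\"ahler structures}

Recall that $(g,I,J)$ is GK if $J$ is a second orthogonal complex structure with $d^c_J\omega_J=-d_I^c\omega_I$. If $(g,I,f)$ is a soliton, then so is $(g,J,f)$, and we denote its canonical vector fields by $V_J$ and $K_J=JV_J$. The solitons classified in \cite{SU} have \emph{rank one}, meaning that $K$ and $K_J$ are everywhere linearly dependent and do not both vanish identically.

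\begin{prop}\label{p:GK}
Suppose that a soliton of the form \eqref{f:ansatz}, on a connected domain, is part of a GK structure $(g,I,J)$.
\begin{enumerate}
\item If $\lambda=0$ and $I,J$ induce the same orientation, then $g_X$ is flat.
\item If $\lambda=0$ and $I,J$ induce opposite orientations, then $dW\wedge dh\wedge dy\equiv0$.
\item If $I,J$ induce the same orientation, $J\not\equiv\pm I$, and the rank is one, then $\lambda=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For a horizontal one-form $\nu$, the form $\nu^\pm=\nu\wedge\eta\pm W*\nu$ is self-dual, respectively anti-self-dual. By \eqref{f:rhoB} and \eqref{f:deta} we have $\rho_B=(\beta_+)^++(\beta_-)^-$, where
\[
\beta_+=-\frac{h^2}Wd\hat y-\frac\lambda4h\,dy,\qquad\beta_-=-\frac hW\left(d\log W+h\,dy\right)+\frac\lambda4h\,dy.
\]
Since $dH=0$, the curvatures of the two Bismut connections satisfy $R^I(A,B,C,D)=R^J(C,D,A,B)$ \cite{Bis}. Hence $\rho_B$ is $J$-invariant. Write $g_E(J\cdot,\cdot)=\nu^\pm$ with $|\nu|_\gamma=1$, the sign being given by the orientation of $J$. It follows that $\beta_\pm$ is a multiple of $\nu$.

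Suppose that the orientations agree. Then the Lee form of $J$ is $-\theta$, so $g_E(V_J,\cdot)=d\hat y$. If $\lambda=0$, then $\nu=\pm d\hat y/|d\hat y|_\gamma$ wherever $d\hat y\neq0$, and hence $K_J=\pm|d\hat y|_\gamma K$. Two pointwise proportional Killing fields have constant ratio, so the form $\psi$ of \eqref{f:dxi} has constant length. Since $\xi$ is Killing, $\N_Y\psi=\pm2\Rm(Y\wedge\xi)$ for every vector $Y$, and differentiating $|\psi|^2$ gives $i_\xi\Rm(\psi)=0$. The curvature operator of $g_X$ takes values in the anti-self-dual forms, and a nonzero such form is nondegenerate. Thus $\Rm(\psi)=0$. The Bochner formula for the harmonic form $\psi$ now gives $\N\psi=0$. Hence $i_\xi\Rm=0$, and so $\Rm=0$. This proves (1).

For (3) we may assume that $V_J\not\equiv0$, by Lemma \ref{l:basic}. On the dense set where $V_J\neq0$, the rank one condition says that $\nu$ is a multiple of $d\hat y$. If $\lambda\neq0$, the formula for $\beta_+$ then gives $\nu=\pm dy$, that is, $J=\pm I$.

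Suppose finally that the orientations differ. Then $I$ and $J$ have the same Lee form, so $d\nu^-=2h\,dy\wedge\nu^-$. Where $\beta_-\neq0$ the form $\nu=\pm\beta_-/|\beta_-|_\gamma$ is $K$-invariant, and contracting with $K$ gives $d\nu=2h\,dy\wedge\nu$. Thus the kernel of $d\log W+h\,dy$ is integrable, which means that $dW\wedge dh\wedge dy=0$. Where $\beta_-=0$ we have $dW\wedge dy=0$. This proves (2).
\end{proof}

\section{Analysis of the completion}\label{s:completion}

In this section we determine the metric completion of the hyperK\"ahler manifold attached to a complete critical soliton. The first part of the argument uses only a sign on the Ricci curvature and holds in all dimensions. The circle action enters in \S\ref{ss:orbifold}.

\subsection{Superharmonic conformal factors}

\begin{thm}\label{t:completion}
Let $(Y^n,g)$, $n\geq3$, be a connected Riemannian manifold with $\Rc\geq0$. Let $u$ be a smooth positive function such that $\Delta u\leq0$ and $u^{2/(n-2)}g$ is complete. Let $\bar Y$ be the metric completion of $(Y,g)$. Then
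\begin{enumerate}
\item the pairs of points joined by a minimizing geodesic in $Y$ are dense in $Y\times Y$,
\item $\bar Y$ is a noncollapsed $\RCD(0,n)$ space,
\item the closed set $S=\bar Y\setminus Y$ has Hausdorff dimension zero.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $u$ by $1+u$, we may assume that $u\geq1$. Set $a=1/(n-2)$ and $\hat g=u^{2a}g$. For small $\epsilon>0$ let
\[
f_\epsilon=\log(1+\epsilon u),\qquad g_\epsilon=e^{2af_\epsilon}g,\qquad dm_\epsilon=e^{-f_\epsilon}dV_{g_\epsilon}=e^{2af_\epsilon}dV_g.
\]
The metrics $g_\epsilon$ are complete and decrease to $g$. By Dini's theorem their distance functions $d_\epsilon$ converge to $d$ uniformly on compact sets. We have $-\Delta_gf_\epsilon\geq|df_\epsilon|_g^2$, so the formulas for a conformal change give
\begin{equation}\label{f:BE}
\Rc_{g_\epsilon}+\N^2_{g_\epsilon}f_\epsilon=\Rc_g-a\,df_\epsilon\otimes df_\epsilon-a(\Delta_gf_\epsilon)g\geq0.
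\end{equation}
The weighted Laplacian of $(g_\epsilon,m_\epsilon)$ is $L_\epsilon=e^{-2af_\epsilon}\Delta_g$, so $L_\epsilon u\leq0$. Fix $p\in Y$ and set $r_\epsilon=d_\epsilon(p,\cdot)$. All constants below are independent of $\epsilon$.

\smallskip\noindent\textbf{Step 1} (An integral bound). We claim that for every $R$,
\begin{equation}\label{f:L1}
\int_{\{r_\epsilon<R\}}u\,dm_\epsilon\leq C_R.
\end{equation}
Choose $r_0>0$ so small that the balls $\{r_\epsilon\leq r_0\}$ lie within the injectivity radius and in a fixed compact set. There is $A>0$ with $L_\epsilon r_\epsilon\leq A$ on $\{r_\epsilon=r_0\}$. By \eqref{f:BE}, $L_\epsilon r_\epsilon$ is nonincreasing along minimizing geodesics \cite{WW}. Hence $L_\epsilon r_\epsilon\leq A$ on $\{r_\epsilon\geq r_0\}$ in the sense of distributions.

Let $\chi(r)=(e^{-(A+1)r}-e^{-(A+1)R})_+$ for $r\geq r_0$, extended smoothly so as to be constant near $r=0$. Then $\chi(r_\epsilon)$ has compact support, and
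\[
L_\epsilon\chi(r_\epsilon)\geq e^{-(A+1)R}\,\mathbf 1_{\{r_0<r_\epsilon<R\}}-C\,\mathbf 1_{\{r_\epsilon\leq r_0\}}.
\]
The pairing of the left side with $u$ equals $\int\chi(r_\epsilon)L_\epsilon u\,dm_\epsilon\leq0$, which proves \eqref{f:L1}. Letting $\epsilon\to0$, we see also that $u$ is $dV_g$-integrable on bounded sets.

\smallskip\noindent\textbf{Step 2} (Optimal transport avoids $S$). Let $\mu_0,\mu_1$ be probability measures with compact support in $Y$, whose densities with respect to $dV_g$ are at most $D$. Let $\Pi_\epsilon$ be the optimal dynamical plan between them for the cost $d_\epsilon^2$, a measure on $g_\epsilon$-geodesics $c\colon[0,1]\to Y$. For a suitable $R$, these geodesics have length at most $R$ and lie in $\{r_\epsilon<R\}$.

By \eqref{f:BE} and \cite{CMS2}, the logarithm of the $m_\epsilon$-density of the interpolating measures is convex along almost every geodesic. These densities are therefore at most $D$. Since $u^a\leq u$, \eqref{f:L1} gives
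\[
\int\operatorname{length}_{\hat g}(c)\,d\Pi_\epsilon\leq R\int_0^1\!\!\int u(c(t))\,d\Pi_\epsilon\,dt\leq RDC_R.
\]
The metric $\hat g$ is complete. So for each $\delta>0$ there is a compact subset of $Y$ which contains all the geodesics outside a set of $\Pi_\epsilon$-measure $\delta$. The curves are uniformly Lipschitz, and hence the plans $\Pi_\epsilon$ are tight on $C([0,1],Y)$.

Let $\Pi$ be a limit as $\epsilon\to0$. The optimal costs for $d_\epsilon^2$ converge to the optimal cost for $d^2$, and the $g$-energy of curves is lower semicontinuous. Thus $\Pi$ is optimal for $d^2$, and it is concentrated on minimizing geodesics which lie in $Y$. Its interpolating measures have density at most $D$. Taking $\mu_0$ and $\mu_1$ supported in small balls proves (1).

\smallskip\noindent\textbf{Step 3} (The curvature-dimension condition). Once the transport avoids $S$ we can use the smooth theory, as Bacher and Sturm \cite{BS} do for cones. Let $E\subset Y$ be compact, and let $\Pi_E$ be the restriction of $\Pi$ to the curves contained in $E$. Choose a complete metric $g'\geq g$ which equals $g$ near $E$. Then $\Pi_E$ is also optimal for $g'$. Along almost every geodesic of $\Pi_E$ the $n$th root of the Jacobian of the transport is concave, since this depends only on the Ricci curvature along that geodesic (\cite{CMS1}, \cite[Chapter 14]{Vil}). Integrating, and letting $E$ exhaust $Y$, we find that the densities $\varrho_t$ of $\Pi$ satisfy
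\begin{equation}\label{f:CD}
\int\varrho_t^{1-1/n'}\geq(1-t)\int\varrho_0^{1-1/n'}+t\int\varrho_1^{1-1/n'},\qquad n'\geq n.
\end{equation}
This implies the Brunn-Minkowski inequality for compact subsets of $Y$, and hence the Bishop-Gromov inequality. In particular the volume measure is doubling, and $\bar Y$ is proper and geodesic. By truncation and semicontinuity of the entropy, \eqref{f:CD} extends to all absolutely continuous measures of bounded support. So $(\bar Y,d,\vol)$ is a $\mathrm{CD}(0,n)$ space.

It is infinitesimally Hilbertian, because minimal weak upper gradients are local and $Y$ is open and of full measure. For $x$ in a bounded set and $r\leq1$, the Bishop-Gromov inequality gives $C^{-1}r^n\leq\vol B(x,r)\leq Cr^n$. Hence $\mc H^n(S)=0$ and $\vol=\mc H^n$, which proves (2).

\smallskip\noindent\textbf{Step 4} (Higher integrability). Write $F_B$ for the average of a function $F$ over a ball $B\subset\bar Y$. If $B$ has radius $r$, and $F$ is locally Lipschitz on $Y$ and integrable on $B$, then
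\begin{equation}\label{f:Poincare}
|F-F_B|_B\leq Cr\,|\N F|_{2B}.
\end{equation}
Indeed, following \cite{Raj}, divide $B$ into two sets of equal measure on which $F$ lies above and below its median. Exhaust them by compact subsets of $Y$, and integrate $|\N F|$ along the plan of Step 2 between these subsets. The geodesics lie in $2B\cap Y$, and the density bound gives \eqref{f:Poincare}.

Let $0<\delta<\frac12$ and $\varphi=\min\{1,(R-r_\epsilon)_+\}$. Testing $\Delta u\leq0$ against $u^{2\delta-1}\varphi^2$ and using \eqref{f:L1}, we get
\[
\int|\N u^\delta|^2\varphi^2\,dV\leq C_\delta\int u^{2\delta}|\N\varphi|^2\,dV\leq C_\delta\int_{\{r_\epsilon<R\}}u\,dm_\epsilon\leq C_\delta C_R.
\]
So $\N u^\delta$ is square integrable on bounded sets. By \eqref{f:Poincare}, the Bishop-Gromov inequality and \cite[Theorem 5.1]{HK}, $u^\delta$ lies in $L^q$ on bounded sets for all $q<2n/(n-2)$. Letting $\delta\to\frac12$, we conclude that $u^a$ lies in $L^q$ on bounded sets for all $q<n$.

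\smallskip\noindent\textbf{Step 5} (The size of $S$). Let $F$ be the $\hat g$-distance from $p$. Then $|\N F|\leq u^a$, and applying \eqref{f:Poincare} to truncations shows that $F$ is integrable on bounded sets. Let $x\in S$. Since $\hat g$ is complete, $F$ tends to infinity at $x$. Summing \eqref{f:Poincare} over dyadic balls gives
\[
\sum_{k\geq0}2^{-k}(u^a)_{B(x,2^{-k})}=\infty.
\]
Given $s>0$, choose $1<q<n$ with $s>n-q$. If $\int_{B(x,r)}u^{aq}\leq Cr^s$ for all small $r$, then by H\"older's inequality the $k$th term is at most $C2^{-k(1+(s-n)/q)}$, and the series converges. Therefore
\[
\limsup_{r\to0}\,r^{-s}\int_{B(x,r)}u^{aq}\,dV=\infty\qquad\text{for every }x\in S.
\]
The measure $u^{aq}dV$ is finite on bounded sets, so the Vitali covering lemma gives $\mc H^s(S)=0$. This proves (3).
\end{proof}

\subsection{Orbifold regularity}\label{ss:orbifold}

\begin{thm}\label{t:orbifold}
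Let $X$ be a connected hyperK\"ahler four-manifold with a circle action generated by a nowhere vanishing rotating field $\xi$. Suppose that $ug_X$ is complete for some smooth positive superharmonic function $u$. Then the completion $\bar X$ is a hyperK\"ahler orbifold, the action extends smoothly to it, and $S=\bar X\setminus X$ is discrete and is the fixed point set.
\end{thm}

By Theorem \ref{t:completion}, $\bar X$ is a noncollapsed space and $S$ is totally disconnected. The action extends continuously to $\bar X$ by isometries. Its orbits are connected, so it fixes $S$ pointwise. The main step is the following lemma. The idea is that if points of $S$ cluster in an almost Euclidean ball, then the action is close to a rotation about a plane, and such an action must have a two-dimensional fixed point set.

\begin{lemma}\label{l:gap}
There is $\epsilon_0>0$ such that, if the volume of a ball $B(p,r)\subset\bar X$ is at least $1-\epsilon_0$ times the Euclidean volume, then $B(p,\epsilon_0r)$ contains at most one point of $S$.
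\end{lemma}

\begin{proof}
Suppose not. Then there are balls $B(p_i,R_i)$ with volume ratio at least $1-1/i$, such that $B(p_i,R_i/i)$ contains two points of $S$. Pick $q_i\in X$ very close to one of them, and let $x_i$ be a point of $S$ nearest to $q_i$. Then $x_i\in B(p_i,R_i/i)$, and $B(x_i,2R_i/i)$ contains another point of $S$. By (R1), for any radii $r_i\leq2R_i/i$ the spaces $(\bar X,r_i^{-1}d,x_i)$ converge to $(\R^4,0)$.

Call $r$ \emph{good} if $B(x_i,r)$ contains a ball of radius $r/10$ which is disjoint from $S$. Every $r\leq d(x_i,q_i)$ is good, as one sees by centering the small ball on a geodesic from $x_i$ to $q_i$. We claim that for large $i$,
\begin{equation}\label{f:claim}
\text{if $r\leq2R_i/i$ is good, then }S\cap\{r/2\leq d(x_i,\cdot)\leq2r\}=\emptyset.
\end{equation}
The conclusion of \eqref{f:claim} implies that all radii in $[r,2r]$ are good. By induction every $r\leq2R_i/i$ is good, and then \eqref{f:claim} gives $S\cap B(x_i,2R_i/i)=\{x_i\}$, a contradiction. It remains to prove the claim.

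\smallskip\noindent\textbf{Step 1} (The limiting action). Suppose that \eqref{f:claim} fails along a subsequence, and rescale so that $r=1$. After passing to a further subsequence, $S$ converges to a closed set $S_\infty\subset\R^4$. This set contains the origin and some other point, and it misses a ball $B$. By (R3) the metrics converge smoothly away from $S_\infty$.

Choose $k_i>0$ so that the one-jet of $k_i\xi$ at the center of $B$ has norm one. A subsequence of $k_i\xi$ converges on $B$ to a nonzero Killing field $\xi_\infty$ of $\R^4$. For small $t$ the isometries $\exp(tk_i\xi)$ subconverge to an isometry of $\R^4$ which fixes $S_\infty$ pointwise. It agrees with $\exp(t\xi_\infty)$ on an open set, and hence everywhere. So $\xi_\infty$ has two zeros, and it generates the rotations about a two-plane containing $S_\infty$. Write $\R^4=\R^2_{v_1}\times\R^2_{v_2}$, so that this plane is $\{v_2=0\}$.

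The self-dual part of $d\xi_\infty^\flat$ is nonzero, while that of $d\xi^\flat$ is $\omega_1$ by \eqref{f:dxi}. Thus $k_i$ has a positive finite limit, and we may take $k_i=1$. The circle actions therefore converge to an action by rotations in $v_2$. The convergence is uniform on bounded sets, and smooth where $v_2\neq0$.

\smallskip\noindent\textbf{Step 2} (An invariant surface). Let $B_i$ be the closed ball of radius $2$ about $x_i$, which is invariant. Consider the continuous functions on $B_i$ which are smooth on $X$ and locally constant near $S$. They form an algebra, which separates points because $S$ is totally disconnected. By the Stone-Weierstrass theorem it is dense in $C(B_i)$. We can therefore find maps $F_i\colon B_i\to\R^2$ and $E_i\colon B_i\to\R$, with components in this algebra, which converge uniformly to $v_1$ and $|v_2|^2$. Using a cutoff and the smooth convergence, we arrange that they converge in $C^1$ on $\{|v_2|\geq\frac12\}$. Averaging over the circle makes them invariant, and preserves these properties on $\{|v_2|\geq\frac34\}$.

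The set $F_i(S\cap B_i)$ is finite. By Sard's theorem we can choose regular values $a_i\to0$ of $F_i|_X$ outside this set. For large $i$,
\[
\Sigma=\{F_i=a_i,\ E_i\leq1\}
\]
is a compact oriented invariant surface in $X$, lying in the interior of $B_i$. Its boundary is $C^1$ close to $\{v_1=0,\ |v_2|=1\}$, and so is a single circle. The component of $\Sigma$ containing this circle has odd Euler characteristic. But $\xi$ is tangent to $\Sigma$ and to $\del\Sigma$, and has no zeros. This contradicts the Poincar\'e-Hopf theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orbifold}]
Let $B(p,r)$ have almost Euclidean volume. By Lemma \ref{l:gap}, a smaller concentric ball contains at most one point of $S$. By (R3) and (R4) the metric is smooth at this point, and the parallel forms $\omega_1$ and $\Omega$ extend across it. Applying (R3) again gives a uniform curvature bound. Consequently, in any noncollapsed limit of rescalings of $\bar X$, the regular set is open, the convergence is smooth there, and the regular set carries a hyperK\"ahler triple.

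Let $x\in S$. We show by the usual dimension reduction that every tangent cone at $x$ is regular away from its vertex. Otherwise, taking iterated tangent cones, we obtain a limit of rescalings of $\bar X$ of the form $\R^k\times C(\Sigma)$, $1\leq k\leq3$, whose singular set is exactly $\R^k\times\{o\}$. If $k=3$ this is a half-space, which is excluded by (R2) since $\mc H^3(S)=0$. If $k=2$, then $\Sigma$ is a circle of length less than $2\pi$. If $k=1$, then $\Sigma$ is a closed surface of curvature one other than the sphere, so $\Sigma=\R P^2$. In both cases the holonomy of the regular set contains a nontrivial element which fixes a nonzero vector. This is impossible in $SU(2)$.

By compactness of the family of tangent cones, there is $\delta>0$ such that $B(p,\delta d(p,x))$ has almost Euclidean volume for all $p\neq x$ near $x$. Hence a punctured neighborhood of $x$ is smooth and Ricci-flat, with $|\Rm|\leq Cd(x,\cdot)^{-2}$. By (R4), $\bar X$ is an orbifold at $x$, and the hyperK\"ahler triple extends to the orbifold chart. A continuous isometric action on a Riemannian orbifold is smooth and locally linear. Its fixed point set $S$ is totally disconnected, and is therefore discrete.
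\end{proof}

\section{Construction and classification of solutions}\label{s:construction}

We now prove the global theorems. We first construct the solitons, and then classify them according to the closure of the flow of $K$.

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{t:existence}]
By Proposition \ref{p:BF} the orbifold $N$ has a Toda structure, and by \eqref{f:W} we have $-\Delta_\gamma W=\ell\sum_{q\in Z}\delta_q$. Theorem \ref{t:ansatz} gives a critical soliton on $M_0$. By Proposition \ref{p:filling} it extends smoothly to $M=M_0\cup Z$.

The maps $M\to N$ and $X\to N$ are proper, and $g$ and $Wg_X$ induce the same metric $hW\gamma$ on $N$. So it suffices to show that divergent curves in $X$ have infinite length for $Wg_X$. Near $s\in S$ we have $W\geq C^{-1}d(s,\cdot)^{-2}$, since $m_s>0$. On bounded sets $W$ has a positive lower bound. If $r$ is the distance from a point of $\bar X$, then $r^{-2}$ is subharmonic away from that point by the Laplacian comparison theorem, so the maximum principle gives $W\geq C^{-1}r^{-2}$ for $r\geq1$. As $\int dr/r$ diverges at both $0$ and $\infty$, the metric is complete.
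\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}]
At a point of $S$ the action has nonzero integer weights $k$ and $1-k$. To leading order, and up to an additive constant in $y$,
\[
2y=k|z_1|^2+(1-k)|z_2|^2,\qquad h^{-1}=k^2|z_1|^2+(1-k)^2|z_2|^2.
\]
Since $k(1-k)(1-2k)\neq0$, the form $dh\wedge dy$ does not vanish identically. Choose a finite set $Z$ of smooth points of $N$ which contains a point $q_0$ where $dh\wedge dy\neq0$. Fix any $\ell>0$ and $c\geq0$.

We next choose the weights $m_s$ so that the bundle $M_0$ exists. By the splitting theorem $\bar X$ has one end, since it has a Green's function. Thus $\bar X/S^1$ is topologically a simply connected open three-manifold with one end, and its second homology vanishes. It follows that the second homology of the space underlying $N\setminus Z$ is freely generated by small spheres about the points of $S\cup Z$. Consider the closed form
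\[
\frac1\ell*dW-\frac1{2\pi}d\hat\eta.
\]
Its period on the sphere about $q\in Z$ is $-1$. Its period on the sphere about $s\in S$ is $-m_s/2\pi\ell$ plus a number depending only on $\bar X$. Choose $m_s>0$ so that all these periods are integers. The form then represents the class of an ordinary circle bundle. Let $M_0$ be the tensor product of this bundle with the orbibundle $X\to N$. The local groups act on its fibers as they do for $X$, so $M_0$ is smooth. Its class is $[*dW]/\ell$, so it has a connection with curvature $*dW$. This gives admissible data.

The soliton has as many ends as $N$, namely $n+1$. The function $W$ has a pole at $q_0$, so it is not constant along the curve through $q_0$ on which $h$ and $y$ are constant. Hence $dW\wedge dh\wedge dy\not\equiv0$. All the data are real analytic, so neither this form nor the curvature of $g_X$ vanishes on an open set. By Proposition \ref{p:GK}, no open subset of $M$ carries a GK structure $(g,I,J)$.

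For the multi-Taub-NUT metric, take $\sigma,\phi\in\R/2\pi\Z$ in Example \ref{ex:GH}, and
\[
U=1+\sum_{j=1}^n\frac1{2r_j},\qquad U^*=\frac n2+1+\sum_{j=1}^n\frac{x-a_j}{2r_j}.
\]
On the axis $U^*$ takes the nonzero integer values $1,\dots,n+1$. So $\xi$ has period $2\pi$ and vanishes exactly at the $n$ centers. On the simply connected Atiyah-Hitchin manifold \cite{AH}, the group $SO(3)$ acts isometrically and rotates the K\"ahler forms in the standard way. The stabilizers are finite except on one orbit $SO(3)/SO(2)$, so a circle subgroup has exactly two fixed points. All these manifolds are ALF, and hence have a positive Green's function.
\end{proof}

\begin{lemma}\label{l:toric}
If all the vectors \eqref{f:rod} are primitive elements of $\Lambda$, then the completion of \eqref{f:toric} is a smooth critical soliton.
\end{lemma}

\begin{proof}
Near a point of the axis other than the $a_j$, the Gibbons-Hawking metric of $U$ is smooth, and $\xi\neq0$ because $U^*\neq0$. Theorem \ref{t:ansatz} gives a smooth local soliton, on which $v/2\pi$ generates a rotation of period $2\pi$ about a surface. Away from this surface the soliton is given by \eqref{f:toric}. Since $v$ is primitive in $\Lambda$, these local solitons are charts for the completion. No other points are added, because $UW\geq b_jc_jr_j^{-2}$ near $a_j$ and $UW\geq C^{-1}(\rho^2+x^2)^{-1}$ near infinity.
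\end{proof}

\subsection{Solitons with periodic Killing field}

\begin{prop}\label{p:periodic}
A complete critical soliton on which $K$ generates a nontrivial circle action is given by Theorem \ref{t:existence}, for admissible data which are unique up to isomorphism.
\end{prop}

\begin{proof}
Let $\ell$ be the period, let $N=M/S^1$, and let $Z\subset N$ be the image of the zero set of $K$. By Theorem \ref{t:ansatz} and Proposition \ref{p:zeros}, $N$ is an orbifold with a Toda structure, $Z$ is a closed discrete set of smooth points, and $-\Delta_\gamma W=\ell\sum_{q\in Z}\delta_q$. Let $X\to N$ be the hyperK\"ahler manifold of Proposition \ref{p:BF}.

We first smooth out the poles of $W$. For $q\in Z$ let $D_q$ be the component of $\{W\geq L_q\}$ containing $q$. Choose the constants $L_q$ so large that the sets $D_q$ are compact and disjoint, and their diameters in the quotient metric of $g$ sum to at most $1$. On $D_q$ replace $W$ by $\chi_q(W)$, where $\chi_q$ is smooth, concave and nondecreasing, is the identity on $(0,L_q]$, and is constant near infinity. This gives a smooth positive superharmonic function $u$ on $X$. The quotient metrics of $g$ and $ug_X$ agree outside the sets $D_q$, so their distance functions satisfy $d_{hW\gamma}\leq d_{hu\gamma}+1$. Hence $ug_X$ is complete.

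By Theorem \ref{t:orbifold}, the completion $\bar X$ is as in Definition \ref{d:data}(1). The positive superharmonic function $W$ extends across the discrete set $S$ as a superharmonic function. Its Riesz measure is locally finite. It consists of point masses $m_s\geq0$ at the points of $S$, and the measures $\ell\,d\tau$ on the orbits over $Z$. In particular these orbits do not accumulate in $\bar X$. By the Riesz decomposition, $W$ is the sum of the Green potential of this measure and a nonnegative harmonic function. The latter is constant, since $\bar X$ is complete and Ricci-flat. This gives \eqref{f:W}.

If some $m_s$ were zero, then $W$ would be bounded near $s$ and $g$ would be incomplete. So $m_s>0$, and together with the bundle $M\setminus\{K=0\}\to N\setminus Z$ and its connection $\eta$ we obtain admissible data. The soliton determines $\ell$, $W$, $\eta$ and the Toda structure. By Proposition \ref{p:BF} the Toda structure determines $X$, and hence $\bar X$. This proves uniqueness.
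\end{proof}

\subsection{Solitons with torus symmetry}

\begin{prop}\label{p:torus}
Let $M$ be a complete, simply connected, critical soliton. If the flow of $K$ is dense in a torus $T$ of isometries with $\dim T\geq2$, then $\dim T=2$ and the soliton is toric.
\end{prop}

\begin{proof}
The torus preserves $I$ and $f$, and $K$ has no zeros by Proposition \ref{p:zeros}. There is no global quotient by $K$, so we work on the circle bundle $P\to M$ of covectors $\vartheta=e^{w/2+i\tau}dz$. The action of $T$ lifts to $P$ and commutes with the vertical field $\xi$. The local leaf spaces of $K$ in $P$ are the hyperK\"ahler manifolds of Proposition \ref{p:BF}, and $T$ preserves the forms $\omega_1$, $\vartheta$ and $\Omega$ on $P$. Let $\mathfrak t$ be the Lie algebra of $T$.

\smallskip\noindent\textbf{Step 1} (The moment map). Since $M$ is simply connected, $y$ is globally defined. For $\zeta\in\mathfrak t$ the function $\zeta y$ is constant, and it vanishes because $T$ is compact. Hence the closed form $i_\zeta\omega_1$ annihilates $\xi$ and descends to $M$. There it equals $-dx$ for some function $x$, which is $T$-invariant for the same reason. Thus $\omega_1(\zeta,\zeta')=0$ for all $\zeta,\zeta'\in\mathfrak t$. On a local quotient of $M$ by $K$, the Killing fields $\zeta$ and $\zeta'$ are tangent to the level surfaces of $y$, so this identity says that they are pointwise dependent. They are therefore linearly dependent over $\R$. A Killing field of $M$ pointwise proportional to $K$ is a constant multiple of it, so $\dim T=2$.

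Fix $\zeta\in\mathfrak t\setminus\R K$. On the local leaf spaces in $P$ it is a nonzero triholomorphic Killing field, so its zeros are isolated. Its zero set is invariant under the nowhere vanishing field $\xi$, and is therefore empty. We have $i_\zeta\Omega=d(\vartheta(\zeta))$, so the moment map of $\zeta$ is the $T$-invariant submersion
\[
\mu=(x,\rho e^{i\phi})=(x,i\vartheta(\zeta))\colon P\to\R\times\C=\R^3.
\]
The action of $T$ on $P$ is locally free. Each stabilizer preserves $\mu$, so it acts trivially on a slice, and hence the action is free. Thus $Q=P/T$ is a manifold, and $\mu\colon Q\to\R^3$ is a local diffeomorphism taking $\xi$ to $\del_\phi$. Locally $g_X$ has the Gibbons-Hawking form with potential $U=|\zeta|_{g_X}^{-2}$. Both $U$ and $W$ are positive harmonic functions for the flat metric $|d\mu|^2$ on $Q$.

\smallskip\noindent\textbf{Step 2} (The image). The quotient of $(Q,UW|d\mu|^2)$ by the circle is isometric to $M/T$. So $UW|d\mu|^2$ is complete, and hence so is $(U+W)^2|d\mu|^2$. We apply Theorem \ref{t:completion} with $n=3$ and $u=U+W$. Geodesics of $Q$ map to line segments, so by part (1) of that theorem $\mu$ preserves distances. It therefore identifies $Q$ with an open subset of $\R^3$, whose boundary $S$ has dimension zero by part (3). Such a set does not separate $\R^3$, so $Q=\R^3\setminus S$. Since $S$ is invariant under rotation, it lies on the axis. The functions $U$ and $W$ extend across the polar set $S$ as superharmonic functions. Each is a nonnegative constant plus the Newtonian potential of a positive measure supported in $S$.

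\smallskip\noindent\textbf{Step 3} (Discreteness). Let $\eta_U$ be the Gibbons-Hawking connection form. The functions $U^*=\eta_U(\xi)$ and $W^*=-\eta(\zeta)$ satisfy the equations defining $U^*$ and $W^*$ in the introduction. On $\{\rho>0\}$ the forms $d\sigma=\eta_U-U^*d\phi$ and $dt=\eta+W^*d\sigma$ are closed, descend to $M$, and are dual to $\zeta$ and $K$. By Example \ref{ex:GH}, this dense open subset of $M$ is given by \eqref{f:toric}, with $\R^2/\Lambda=T$.

Over the axis, $\xi$ is tangent to the $T$-orbits in $P$. Evaluating $\eta_U$ and $\eta$ on it gives $\xi=U^*(\zeta+W^*K)$. Both the circle and the torus act freely on $P$, so the vector $v$ of \eqref{f:rod} is a primitive element of $\Lambda$. In particular $U^*\neq0$ there, and $v$ determines $U^*$ and $W^*$.

By the divergence theorem, the increments of $U^*$ and $W^*$ between two points of the axis outside $S$ are fixed positive multiples of the masses of the two measures between these points. So $v$ is bounded on bounded intervals. As it lies in $\Lambda$, it takes only finitely many values there. Both measures are therefore locally finite sums of point masses. Suppose that some point of $S$ is not an atom of both. Then $UW\leq Cr^{-1}$ near it, where $r$ is the distance to that point, and this contradicts completeness. Hence $S$ is discrete, and $U$ and $W$ have the form \eqref{f:UW}.
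\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classification}]
If $K\equiv0$, then (1) holds by Lemma \ref{l:basic}. Otherwise $K$ generates a nontrivial one-parameter subgroup of the isometry group, which preserves $I$ and $f$. This subgroup is a circle, a closed copy of $\R$, or a dense subgroup of a torus of dimension at least two. In the first case Proposition \ref{p:periodic} gives (2). In the second case the action is proper, and it is free because stabilizers are compact. Applying Proposition \ref{p:periodic} to $M/\Z$ gives (3). In the last case Proposition \ref{p:torus} gives (4), and this is the only place where simple connectivity is used.
\end{proof}

\end{document}
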